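\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\title{A short proof of the optimal orders\\ in the non-commutative martingale inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Junge and Xu on the growth of the best constants in the non-commutative Burkholder--Gundy, Doob, Stein and martingale transform inequalities. Its core is one inequality for truncated second moments, which can be integrated directly.

\section{Introduction}

Junge and Xu [JX2] determined the orders of the best constants in the basic inequalities for non-commutative martingales, apart from one case settled afterwards by Randrianantoanina [R2]. Their lower estimates come from the triangular projection and from the commutative theory. The upper estimates are harder. In [JX2] they are drawn from the weak type $(1,1)$ theorem for martingale transforms [R1], from Junge's work on the Doob inequality [J], and from [JX1]. This note proves all the estimates, upper and lower, without using those results.

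We first fix the notation. Let $\M$ be a von Neumann algebra with a normal faithful finite trace $\tau$. Multiplying $\tau$ by a constant changes none of the inequalities below, so we do not insist on $\tau(1)=1$. Let $(\M_n)_{n\ge1}$ be an increasing sequence of unital von Neumann subalgebras, with trace preserving conditional expectations $\E_n$, and put $\E_0=0$. A finite martingale $x=(x_n)_{1\le n\le N}$ is identified with its last term, so that $x_n=\E_nx$ and $dx_n=x_n-x_{n-1}$. Write $S(x)=(\sum_n|dx_n|^2)^{1/2}$ and
\[
\|x\|_{\cH^p}=
\begin{cases}
\max\{\|S(x)\|_p,\ \|S(x^*)\|_p\}, & p\ge2,\\[2pt]
\inf_{x=x'+x''}\{\|S(x')\|_p+\|S((x'')^*)\|_p\}, & p<2.
\end{cases}
\]
Stopping at time $N$ decreases square functions, so the infimum may be taken within $L^p(\M_N)$.

For $1<p<\infty$ we consider the Burkholder--Gundy, martingale transform and Stein inequalities of [PX1], and the dual Doob inequality of [J]:
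\begin{gather*}
\alpha_p^{-1}\|x\|_{\cH^p}\le\|x\|_p\le\beta_p\|x\|_{\cH^p},\tag{$BG_p$}\\
\Big\|\sum\varepsilon_ndx_n\Big\|_p\le\kappa_p\|x\|_p\qquad(\varepsilon_n=\pm1),\tag{$MT_p$}\\
\Big\|\Big(\sum|\E_na_n|^2\Big)^{1/2}\Big\|_p\le\gamma_p\Big\|\Big(\sum|a_n|^2\Big)^{1/2}\Big\|_p,\tag{$S_p$}\\
\Big\|\sum\E_na_n\Big\|_p\le\delta'_p\Big\|\sum a_n\Big\|_p\qquad(a_n\ge0).\tag{$D'_p$}
\end{gather*}
Here $x$ is a finite $L^p$-martingale and $(a_n)$ is a finite sequence in $L^p(\M)$. The Doob inequality asks that each positive $a\in L^p(\M)$ admit a positive $b$ with
\[
\E_na\le b\quad(n\ge1),\qquad\|b\|_p\le\delta_p\|a\|_p.\tag{$D_p$}
\]
Each constant is the least one valid for all algebras and filtrations. We do not assume that it is finite. The conjugate index of $p$ is $p'$, and $\approx$ means equivalence up to absolute constants.

\begin{theorem}\label{main}
The best constants have the following orders.
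\begin{enumerate}
\item[\rm(i)] $\alpha_p\approx p$ as $p\to\infty$, and $\alpha_p\approx(p-1)^{-1}$ as $p\to1$.
\item[\rm(ii)] $\beta_p\approx p$ as $p\to\infty$, and $\beta_p\approx1$ as $p\to1$.
\item[\rm(iii)] $\delta_p\approx(p-1)^{-2}$ as $p\to1$.
\item[\rm(iv)] $\gamma_p\approx p$ as $p\to\infty$.
\item[\rm(v)] $\kappa_p\approx p$ as $p\to\infty$.
\end{enumerate}
\end{theorem}

This is Theorem 6 of the arXiv version of [JX2], where the exponent in (iii) is misprinted as $2$. We have replaced the bound $\alpha_p\le C(p-1)^{-2}$ stated there by the sharp order found in [R2].

The closest earlier work, and the simplest approach to the upper estimates known to us, is the good-$\lambda$ method of Jiao, Os\c{e}kowski and Wu [JOW]. It has three stages. The first is an $L^2$-estimate for Cuculescu's projections [Cu] at one level. The second compares the projections at two levels. The third passes to moments. Since the projections are not monotone in the level, this last stage takes their intersections along a geometric scale and builds from them a substitute for the maximal function.

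Our observation is that the second and third stages can be dropped. The truncated moment $F(\lambda)=\tau((y-\lambda)_+^2)$ is bounded by the quantity estimated in the first stage. In turn, $F(\lambda-h)/h^2$ bounds the trace of the exceptional projection at level $\lambda$. The projections can therefore be eliminated at once, leaving an inequality between $F(\lambda)$ and $F(\lambda-h)$ which integrates as in the scalar case.

The other ingredients adapt known arguments. The $L^2$-computation in Lemma~\ref{trunc} is a form of the one in [JOW, Section 3.2]. The truncation of $z$ which follows it is a standard device; see [JOWZ, Section 4] and [LZZ, Proposition 3.3] for recent uses. Corollary~\ref{moment} is known in essence from [R2] and [JOW], and the matrix martingale which turns it into $(D'_p)$ is a variant of a construction in [JOW]. For $p<2$ we follow the Fefferman type duality arguments of [PX1] and [JX1]. The use of the Hilbert matrix for the lower estimates is due to [JX2]. All these steps are proved below.

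We take for granted only general facts on $L^p(\M)$ (see [PX2] for background). These are H\"older's inequality, the duality between $L^p$ and $L^{p'}$ and between the corresponding column norms $\|(\sum|a_n|^2)^{1/2}\|_p$, and the usual properties of $\E_n$, including $|\E_na|^2\le\E_n|a|^2$. For $0<\theta<1$, we use that $a\mapsto a^\theta$ is operator monotone and that $a\mapsto\tau(a^\theta)$ is concave. Finally, for $p\ge2$,
\begin{equation}\label{RT}
\Big(\sum\|dx_n\|_p^p\Big)^{1/p}\le2\|x\|_p,\qquad
\Big(\sum\|a_n\|_p^p\Big)^{1/p}\le\Big\|\Big(\sum|a_n|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Both inequalities are clear for $p=2$ and $p=\infty$, and follow in between from the Riesz--Thorin theorem.

Section 2 contains the inequality for truncated moments. Theorem~\ref{main} is deduced in Section~3.

\section{Truncated second moments}

Let $y$ be an $L^2$-martingale of length $N$. We say that a positive $z\in L^1(\M)$ \emph{controls} $y$ if
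\begin{equation}\label{control}
\E_n\Big(\sum_{k\ge n}|dy_k|^2\Big)\le\E_nz,\qquad1\le n\le N.
\end{equation}
In the commutative theory this condition is familiar from Garsia's book [G].

\begin{lemma}\label{trunc}
If $y$ is self-adjoint and controlled by $z$, then for all $\lambda,h>0$
\begin{equation}\label{key}
4\,\tau\big((y-\lambda)_+^2\big)\le\tau\big((y-\lambda+h)_+^2\big)+\tau\big((8z-h^2)_+\big).
\end{equation}
\end{lemma}

\begin{proof}
Define Cuculescu's projections by $q_0=1$ and
\[
v_n=q_{n-1}(y_n-\lambda)q_{n-1},\qquad r_n=1_{(0,\infty)}(v_n),\qquad q_n=q_{n-1}-r_n .
\]
Then $r_n$ and $q_n$ are projections in $\M_n$, and $q_n(y_n-\lambda)q_n\le0$ for $0\le n\le N$. Hence $v_n\le q_{n-1}dy_nq_{n-1}$, and so
\begin{equation}\label{jump}
0\le r_n(y_n-\lambda)q_{n-1}=(v_n)_+=r_nv_nr_n\le r_n\,dy_n\,r_n .
\end{equation}
Put $u=y-\lambda$, $q=q_N$ and $r=1-q=\sum r_n$. By \eqref{jump}, $\tau(ru)=\sum\tau(r_n(y_n-\lambda))\ge0$. Thus $h\tau(r)\le\tau(r(u+h)_+)$, and the Cauchy--Schwarz inequality gives
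\begin{equation}\label{size}
h^2\tau(r)\le\|(u+h)_+\|_2^2 .
\end{equation}

Since $quq\le0$, we have $\|u_+\|_2^2=\tau(u_+u)\le\tau(u_+(u-quq))$, whence $\|u_+\|_2\le\|u-quq\|_2$. View $u-quq$ as a self-adjoint block matrix relative to $r_1,\dots,r_N,q$. Its upper triangular part, diagonal included, is $\sum r_nuq_{n-1}$. Therefore
\[
\|u_+\|_2^2\le\|u-quq\|_2^2\le2\sum_n\|r_nuq_{n-1}\|_2^2 .
\]
The terms in the sum $r_nuq_{n-1}=(v_n)_++\sum_{k>n}r_n\,dy_k\,q_{n-1}$ are orthogonal in $L^2$. So \eqref{jump} and \eqref{control} yield
\[
\|r_nuq_{n-1}\|_2^2\le\sum_{k\ge n}\tau(r_n\,dy_k^2)\le\tau(r_nz).
\]
Consequently
\[
4\|u_+\|_2^2\le8\tau(rz)\le h^2\tau(r)+\tau\big((8z-h^2)_+\big),
\]
and \eqref{size} finishes the proof.
\end{proof}

\begin{corollary}\label{moment}
Let $2<p<\infty$ and let $y$ be a finite $L^p$-martingale. If $z_1$ controls $y$ and $z_2$ controls $y^*$, then
\[
\|y\|_p\le6p\,\max\{\|z_1\|_{p/2},\|z_2\|_{p/2}\}^{1/2}.
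\]
\end{corollary}

\begin{proof}
Suppose first that $y$ is self-adjoint and controlled by $z\in L^{p/2}(\M)$. Let $d\mu=\frac12p(p-1)(p-2)\lambda^{p-3}d\lambda$ on $(0,\infty)$. For real $t$ and $s\ge0$,
\[
\int(t-\lambda)_+^2\,d\mu=t_+^p,\qquad
\int\Big(s-\frac{\lambda^2}{p^2}\Big)_+d\mu=(p-1)p^{p-2}s^{p/2}.
\]
Take $h=\lambda/p$ in \eqref{key} and integrate against $\mu$. By the spectral theorem and Tonelli's theorem,
\[
4\tau(y_+^p)\le\Big(1+\frac1{p-1}\Big)^{p-2}\tau(y_+^p)+(p-1)p^{p-2}\,\tau\big((8z)^{p/2}\big).
\]
The first coefficient on the right is less than $3$, so $\tau(y_+^p)\le p^{p-1}\tau((8z)^{p/2})$. Adding the same bound for $-y$, we obtain $\|y\|_p\le3p\|z\|_{p/2}^{1/2}$.

In general, the identity $(\operatorname{Re}d)^2+(\operatorname{Im}d)^2=\frac12(|d|^2+|d^*|^2)$ shows that $\frac12(z_1+z_2)$ controls both $\operatorname{Re}y$ and $\operatorname{Im}y$. Apply the self-adjoint case to each.
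\end{proof}

The next lemma provides controlling operators.

\begin{lemma}\label{supply}
Let $2<p<\infty$ and let $y$ be a finite $L^p$-martingale.
\begin{enumerate}
\item[\rm(i)] $y$ is controlled by some $z$ with $\|z\|_{p/2}\le5\|y\|_p^2$.
\item[\rm(ii)] If $dy_n=(\E_n-\E_{n-1})a_n$ with $a_n\in L^p(\M)$, then $y$ is controlled by some $z$ with $\|z\|_{p/2}\le5\|\sum|a_n|^2\|_{p/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $D=(\sum|dy_n|^p)^{2/p}$ majorizes every $|dy_n|^2$ by operator monotonicity, and $\|D\|_{p/2}=(\sum\|dy_n\|_p^p)^{2/p}$. For (i), we have $\E_n\sum_{k>n}|dy_k|^2=\E_n|y|^2-|y_n|^2$, so $z=D+|y|^2$ controls $y$. For (ii), if $k>n\ge1$ then
\[
\E_n|dy_k|^2=\E_n\big(|\E_ka_k|^2-|\E_{k-1}a_k|^2\big)\le\E_n|a_k|^2,
\]
so $z=D+\sum|a_k|^2$ controls $y$. The norm bounds follow from \eqref{RT}, together with $\|dy_n\|_p\le2\|a_n\|_p$ in case (ii).
\end{proof}

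\section{Proof of Theorem \ref{main}}

We treat in turn the upper estimates for $p>2$, the Doob constant, the upper estimates for $p<2$, and the lower estimates.

\begin{lemma}\label{large}
For $2<p<\infty$,
\[
\beta_p\le6p,\qquad\alpha_p\le\kappa_p\le14p,\qquad\gamma_p^2\le\delta'_{p/2}\le36p^2 .
\]
\end{lemma}

\begin{proof}
The operators $S(x)^2$ and $S(x^*)^2$ control $x$ and $x^*$, so Corollary~\ref{moment} gives $\beta_p\le6p$.

Condition \eqref{control} is unaffected by changing the signs of the differences. Hence Lemma~\ref{supply}(i), applied to $x$ and $x^*$, and Corollary~\ref{moment} give $\kappa_p\le6\sqrt5\,p\le14p$. Moreover, $S(x)^2$ is the average of $|\sum\varepsilon_ndx_n|^2$ over all signs, and likewise for $x^*$. The triangle inequality in $L^{p/2}$ gives $\alpha_p\le\kappa_p$.

Now let $a_1,\dots,a_N\in L^{p/2}(\M)$ be positive. Let $e_{ij}$ be the matrix units of the $N\times N$ matrices $\mathbb M_N$, and let $\varepsilon_n$ be the coordinates on $\Omega=\{\pm1\}^N$ with its uniform probability. Equip $\mathbb M_N\otimes L^\infty(\Omega)\otimes\M$ with the trace ${\rm Tr}\otimes\int\otimes\,\tau$ and the filtration $\mathbb M_N\otimes L^\infty(\sigma(\varepsilon_1,\dots,\varepsilon_n))\otimes\M_n$. Consider the martingale with differences
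\[
dy_k=e_{k1}\otimes\varepsilon_k\otimes(\E_ka_k)^{1/2}.
\]
We have $|dy_k|^2=e_{11}\otimes1\otimes\E_ka_k$ and $|dy_k^*|^2=e_{kk}\otimes1\otimes\E_ka_k$. Since $\E_n\E_k=\E_n$ for $k\ge n$, the martingales $y$ and $y^*$ are controlled by
\[
z_1=\sum e_{11}\otimes1\otimes a_k\qquad\text{and}\qquad z_2=\sum e_{kk}\otimes1\otimes a_k .
\]
Both have $L^{p/2}$-norm at most $\|\sum a_k\|_{p/2}$; for $z_2$, apply \eqref{RT} to $(a_k^{1/2})$. As $|y|^2=e_{11}\otimes1\otimes\sum\E_ka_k$, Corollary~\ref{moment} gives $\delta'_{p/2}\le36p^2$. Finally, $\gamma_p^2\le\delta'_{p/2}$ follows from $|\E_na|^2\le\E_n|a|^2$.
\end{proof}

The following duality is from [J]. For positive operators a separation argument suffices.

\begin{lemma}\label{doob}
For $1<p<\infty$, $\delta_p=\delta'_{p'}$.
\end{lemma}

\begin{proof}
If $a,b$ are as in $(D_p)$ and $u_n\ge0$, then $\tau(a\sum\E_nu_n)\le\tau(b\sum u_n)$. Thus $\delta'_{p'}\le\delta_p$.

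Conversely, let $a\ge0$ with $\|a\|_p=1$, and put $K=\delta'_{p'}$, which is finite by Lemma~\ref{large}. Let $C_N$ be the set of self-adjoint $N$-tuples in $L^p(\M)$ having a common majorant $b\ge0$ with $\|b\|_p\le K$. It is convex, and it is closed because the set of such $b$ is weakly compact. If $(\E_na)_{n\le N}\notin C_N$, there are self-adjoint $u_n\in L^{p'}(\M)$ with
\[
\tau\Big(a\sum\E_nu_n\Big)>\sup_{(c_n)\in C_N}\sum\tau(c_nu_n).
\]
Finiteness of the supremum forces $u_n\ge0$, and the supremum then equals $K\|\sum u_n\|_{p'}$. This contradicts $(D'_{p'})$. So a majorant exists for each $N$, and a weak cluster point of these majorants satisfies $(D_p)$ with constant $K$.
\end{proof}

\begin{lemma}\label{small}
For $1<p<2$, we have $\beta_{p'}\le\alpha_p\le14p'$ and $1\le\beta_p\le\sqrt{10}$.
\end{lemma}

\begin{proof}
We may assume $\M=\M_N$. The identity $\tau(y^*x)=\sum\tau(dy_n^*dx_n)$ and H\"older's inequality for columns and rows give $|\tau(y^*x)|\le\|x\|_{\cH^p}\|y\|_{\cH^{p'}}$. Hence $\beta_{p'}\le\alpha_p$.

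Given $x\in L^p(\M)$, the Hahn--Banach theorem provides $y\in L^{p'}(\M)$ such that
\[
\tau(y^*x)=\|x\|_{\cH^p},\qquad|\tau(y^*v)|\le\|v\|_{\cH^p}\le\|S(v)\|_p\quad(v\in L^p(\M)).
\]
Extend the functional $(dv_n)\mapsto\tau(y^*v)$ to all columns of length $N$. This yields $(a_n)$ with $\|\sum|a_n|^2\|_{p'/2}\le1$ and $\tau(y^*v)=\sum\tau(a_n^*dv_n)$, that is, $dy_n=(\E_n-\E_{n-1})a_n$. Since $\|v^*\|_{\cH^p}=\|v\|_{\cH^p}$, the martingale $y^*$ has a representation of the same kind. Lemma~\ref{supply}(ii) and Corollary~\ref{moment} give $\|y\|_{p'}\le14p'$, so $\alpha_p\le14p'$.

The example $x=1$ shows $\beta_p\ge1$. For the upper bound it suffices, by taking adjoints and using the triangle inequality, to prove $\|x\|_p\le\sqrt{10}\,\|S(x)\|_p$. By density we may take $x\in\M$. Let $\|y\|_{p'}\le1$, and use Lemma~\ref{supply}(i) to choose $z$ controlling $y$ with $\|z\|_{p'/2}\le5$. For $\eta>0$ put
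\[
s_n=\eta+\sum_{k\le n}|dx_k|^2\quad(n\ge0),\qquad w_n=s_n^{1-p/2}\quad(n\ge1),\qquad w_0=0 .
\]
By the Cauchy--Schwarz inequality,
\[
|\tau(y^*x)|^2\le\Big(\sum\tau(w_n^{-1}|dx_n|^2)\Big)\Big(\sum\tau(w_n|dy_n|^2)\Big).
\]
The concave function $s\mapsto\tau(s^{p/2})$ lies below its tangent at $s_n$. Evaluating at $s_{n-1}$, we get $\frac p2\tau(w_n^{-1}|dx_n|^2)\le\tau(s_n^{p/2}-s_{n-1}^{p/2})$. So the first factor is at most $2\tau(s_N^{p/2})$. The sequence $(w_n)$ is adapted and increasing, so by \eqref{control} and H\"older's inequality the second factor is
\[
\sum_n\tau\Big((w_n-w_{n-1})\sum_{k\ge n}|dy_k|^2\Big)\le\tau(w_Nz)\le5\,\tau(s_N^{p/2})^{(2-p)/p}.
\]
Letting $\eta\to0$ gives $|\tau(y^*x)|^2\le10\|S(x)\|_p^2$, as required.
\end{proof}

\begin{lemma}\label{lower}
For $2<p<\infty$, we have $\min\{\alpha_p,\gamma_p\}\ge(p-1)/9$ and $\beta_p\ge(p-1)/4$.
\end{lemma}

\begin{proof}
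Let $N=\lfloor e^p\rfloor$ and $\M=\mathbb M_N$, with the normalized trace. Let $\M_k$ consist of the matrices whose off-diagonal entries vanish outside the upper left $k\times k$ corner. Then $\E_k$ deletes the off-diagonal entries outside that corner. Let $H_{ij}=(i-j)^{-1}$ for $i\ne j$ and $H_{ii}=0$. This is a section of the Toeplitz matrix with symbol $\sqrt{-1}\,(\pi-t)$ on $(0,2\pi)$, so $\|H\|_p\le\|H\|_\infty\le\pi$.

Let $L$ be the lower triangular part of $H$. Testing on the constant unit vector gives
\[
\|L\|_\infty\ge\sum_{k=1}^N\frac{N-k}{Nk}\ge\log(N+1)-1\ge p-1,
\]
and hence $\|L\|_p\ge N^{-1/p}\|L\|_\infty\ge(p-1)/e$. The $k$-th difference of the martingale $(\E_kH)$ satisfies $e_{kk}\,dH_k=e_{kk}L$, so $S(H)^2\ge L^*L$. Also, for $a_k=e_{kk}H$ we have $\E_ka_k=e_{kk}L$, so that
\[
\sum|a_k|^2=H^*H,\qquad\sum|\E_ka_k|^2=L^*L .
\]
Both $\alpha_p$ and $\gamma_p$ are therefore at least $\|L\|_p/\|H\|_p\ge(p-1)/(e\pi)\ge(p-1)/9$.

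For $\beta_p$ a scalar example is enough. Let $m=\lfloor p\rfloor$. Take a random walk whose independent steps equal $1/m$ with probability $m/(m+1)$ and $-1$ otherwise. Stop it just after its first negative step, or after $m^2$ steps if that comes first. The result is a martingale $x$ with $S(x)^2\le2$. Its last value equals $m$ with probability $(1+1/m)^{-m^2}\ge e^{-m}$. Thus $\|x\|_p\ge m/e$, and $\beta_p\ge m/(e\sqrt2)\ge(p-1)/4$.
\end{proof}

We can now collect the estimates. By Lemmas~\ref{large} and~\ref{lower}, each of $\alpha_p$, $\beta_p$, $\gamma_p$, $\kappa_p$ lies between $(p-1)/9$ and $14p$ when $p>2$. By Lemmas~\ref{small} and~\ref{lower},
\[
\frac1{4(p-1)}\le\alpha_p\le\frac{14p}{p-1},\qquad1\le\beta_p\le\sqrt{10}\qquad(1<p<2).
\]
Finally, Lemma~\ref{doob}, with Lemmas~\ref{large} and~\ref{lower} at the index $2p'$, gives
\[
\frac1{81}\Big(\frac p{p-1}\Big)^2\le\gamma_{2p'}^2\le\delta_p\le144\Big(\frac p{p-1}\Big)^2\qquad(1<p<\infty).
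\]
This proves Theorem~\ref{main}.\qed

\end{document}
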